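\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\QCMA}{\mathrm{QCMA}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\QMAexp}{\mathrm{QMA}_{\mathrm{exp}}}
\newcommand{\StoqMA}{\mathrm{StoqMA}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\CDAG}{C\text{-}\mathrm{DAG}}
\newcommand{\QV}{\mathcal{QV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\title{On mind changes in graphs of NP or QMA queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
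A computation with an $\NP$ or $\QMA$ oracle can be drawn as a directed acyclic
graph, whose nodes are queries and whose edges record which answers a query
depends on. Extending a theorem on trees [Gottlob, JACM 1995], Gharibian and
Rudolph [ITCS 2022] proved that for each
$C\in\{\NP,\MA,\QCMA,\QMA,\QMA(2),\NEXP,\QMAexp\}$, such a graph with $n$ nodes
and separator number $s$ can be evaluated in time $2^{O(s\log n)}$ with
$O(s\log n)$ queries to $C$. Their proof computes a separator tree, rebuilds the
graph around it, and puts admissible weights on the result.

We give a short proof of the full theorem that needs none of these three steps.
We answer the queries from a growing set and count the phases through which the
evaluation passes. This count is subadditive over connected components, and
deleting a node reduces it by a factor of at most $4$. Hence it is at most
$2^{O(s\log n)}$. Two binary searches then evaluate the graph, even if some of
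its queries violate the oracle's promise.
\end{abstract}

\section{Introduction}

Once the Cook--Levin theorem had made SAT the benchmark for hard problems, it
was natural to ask what can be computed with SAT as a subroutine. The answer is
the class $\p^{\NP}$, and counting calls to the subroutine gives a finer scale
within it~\cite{Kre88}. It is open whether polynomially many calls are stronger
than logarithmically many, that is, whether $\p^{\NP}\neq\p^{\NP[\log]}$.

\paragraph{Restricting the dependencies between queries.}
Logarithmically many calls do suffice when the original queries are independent
of one another~\cite{Hem89,BH91,Bei91}. To measure dependence, Gottlob~\cite{Got95}
used the \emph{query graph}, which has an edge $(u,v)$ when query $v$ is formed
using the answer to query $u$. He proved that logarithmically many calls also
suffice when this graph is a tree.

\paragraph{Quantum oracles.}
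Ambainis~\cite{Amb14} showed that $\p^{\QMA[\log]}$ captures the task of
simulating a local measurement on a ground state. Gharibian, Piddock and
Yirka~\cite{GPY20} proved that this class equals $\p$ with parallel $\QMA$
queries. The new obstacle here is that $\QMA$ consists of promise problems, so a
query may be \emph{invalid} and receive an arbitrary answer.

\paragraph{Separator number and this paper.}
Gharibian and Rudolph~\cite{GR22} extended Gottlob's theorem from trees to all
graphs with small balanced separators, and from $\NP$ to seven verification
classes. We know of no proof of their theorem other than the original, which
rests on an intricate transformation of the query graph. Here we prove it
without changing the graph.

\subsection{Our results}

Let
\[
  \QV:=\{\NP,\MA,\QCMA,\QMA,\QMA(2),\NEXP,\QMAexp\},
\]
and let $\CDAG_s$ be the problem of evaluating an $n$-node graph of $C$-queries
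with separator number $O(s(n))$ (see Sections~\ref{sec:prelim}
and~\ref{sec:dag}). We reprove the main theorem of~\cite{GR22}.

\begin{theorem}[{\cite[Theorem 1.1]{GR22}}]\label{thm:main}
For every $C\in\QV$ and every efficiently computable $s:\mathbb N\to\mathbb N$
with $s\ge1$,
\[
  \CDAG_s\in\DTIME\bigl(2^{O(s(n)\log n)}\bigr)^{C[s(n)\log n]}.
\]
\end{theorem}

Thus graphs of constant separator number, which include those of constant
treewidth, can be evaluated in $\p^{C[\log]}$. For $s=\log^k n$ one gets
quasi-polynomial time and $O(\log^{k+1}n)$ queries.

We also obtain the more general separator-tree form of the theorem
(Theorem~\ref{thm:tree}). There the tree need only exist, whereas
in~\cite{GR22} it is part of the input. The one external result we use is error
reduction (Fact~\ref{fact:amp}), which the original proof also uses.

\subsection{Techniques}

\paragraph{1. Counting phases.}
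Pretend that the YES queries are exactly those in a set $A$, and evaluate the
graph accordingly. As $A$ grows, the resulting string of answers changes from
time to time. Let $\varphi$ be the largest number of phases it can pass through.
For example, a path has only $2n-1$ possible queries, so $\varphi\le 2n$.

To bound $\varphi$ in general, freeze one node $r$, once to $0$ and once to $1$.
As long as neither frozen evaluation changes, $r$ keeps asking the same query,
so its answer flips at most once. Hence $r$ contributes at most a factor of $4$.
Components contribute additively, so $O(\log n)$ rounds of deleting separators
give $\varphi\le 2^{O(s\log n)}$. This count replaces the computation of
separator trees, the weighting functions, and the Compression Lemma
of~\cite[Sections 2.2.1, 4.1 and 4.2]{GR22}.

\paragraph{2. Finding the longest history.}
A \emph{history} adds queries to $A$ one at a time, changing the evaluation at
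each step. For $C=\NP$, a longest history of YES queries ends in the true
evaluation, since otherwise it could be extended. Its length is less than
$\varphi$, so $O(\log\varphi)$ queries find its output. To allow invalid queries,
we replace length by a score that rewards YES queries slightly and penalizes NO
queries heavily.

\subsection{Related Work}

\paragraph{Bounded queries to NP.}
Binary search for a longest chain of changes is the classical \emph{mind-change
technique}; see Beigel~\cite{Bei91}, who applies it to parallel queries. It is a
relative of Hemachandra's census argument~\cite{Hem89}. Buss and Hay~\cite{BH91}
treat constantly many rounds of parallel queries, and Hemaspaandra, Hempel and
Wechsung~\cite{HHW98} count mind changes for adaptive queries to levels of the
Boolean hierarchy. Schnoebelen~\cite{Sch03} evaluates oracle circuits of
``tree-vector'' form with polylogarithmically many queries.

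\paragraph{Query graphs.}
The closest work is~\cite{GR22}, from which we take the model and two ideas.
First, freezing a node is the counterpart of the hardwired copies of nodes
in~\cite{Got95,GR22}, although for us it occurs only in the analysis. Second,
our score and its verifier, which tests one randomly chosen query against a
biased coin, are adapted from~\cite[Section 4.3]{GR22}. We apply them to
histories, with equal weights and a coin of bias close to $1$. The recursion
over components and deleted nodes is the one that defines treedepth~\cite{NO06}.
What we believe is new is the bound on mind changes in Lemma~\ref{lem:mind} and
its use to avoid transforming the graph.

\subsection{Open questions}

Is $\varphi\le 2^{O(w)}\poly(n)$ for graphs of pathwidth $w$? By
Lemma~\ref{lem:solve}, this would answer the question of~\cite{GR22} on
logarithmic pathwidth. Also, can histories be used without error reduction? The
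class $\StoqMA$ lies outside Theorem~\ref{thm:main}, and we do not recover the
separate, weaker bound that~\cite{GR22} prove for it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are in base $2$. We write $G[U]$ for the subgraph induced by $U$.
Connected components ignore the directions of edges.

\paragraph{Promise problems.}
A promise problem has disjoint sets of YES and NO instances. All other strings
are \emph{invalid}, and an oracle may answer them arbitrarily. A problem is in
$\DTIME(T)^{C[f]}$ if it can be decided in deterministic time $O(T)$ with $O(f)$
queries to a fixed problem in $C$, however the invalid queries are answered.

\subsection{Verification Classes}

A \emph{$C$-verifier} for $C=\NP$, $\MA$ or $\QCMA$ is, respectively, a
deterministic, randomized or quantum polynomial-time algorithm with a classical
proof. For $\QMA$ it is quantum and receives a quantum proof, and for $\QMA(2)$
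it receives two unentangled ones. Allowing exponential time and proof length
turns $\NP$ into $\NEXP$ and $\QMA$ into $\QMAexp$. Quantum verifiers have
Hadamard and Toffoli gates, so they can toss fair coins and compute classically.

The \emph{value} of a verifier on an input is its maximum acceptance probability
over all allowed proofs. A problem is in $C$ if some $C$-verifier has value at
least $2/3$ on its YES instances and at most $1/3$ on its NO instances.

\begin{fact}[Error reduction]\label{fact:amp}
Let $C\in\QV$. Suppose that on instances of length $m$, a $C$-verifier has value
at least $\alpha(m)$ in the YES case and at most $\beta(m)$ in the NO case, where
$\alpha,\beta$ are efficiently computable and $\alpha-\beta\ge1/\poly(m)$. Then
the same problem has a $C$-verifier with $\alpha=1-2^{-m}$ and $\beta=2^{-m}$.
\end{fact}

This is trivial for $\NP$ and $\NEXP$. It follows by repetition for $\MA$,
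$\QCMA$, $\QMA$ and $\QMAexp$~\cite{KSV02}, and is due to Harrow and
Montanaro~\cite[Section 3]{HM13} for $\QMA(2)$.

\subsection{Graph Theory}

\begin{definition}[Separator number~\cite{Gru12}]
A \emph{balanced separator} of $G[U]$ is a set $S\subseteq U$ such that no
component of $G[U\setminus S]$ has more than $\lceil(|U|-|S|)/2\rceil$ nodes.
The \emph{separator number} of $G$ is the least $s$ for which every $G[U]$ has a
balanced separator of size at most $s$.
\end{definition}

\begin{definition}[Separator tree]
The graph $G[U]$ has an \emph{$(s,D)$-separator tree} if $U$ is empty, or if
$D\ge1$ and there is a \emph{root} $S\subseteq U$ with $|S|\le s$ such that every
component of $G[U\setminus S]$ has an $(s,D-1)$-separator tree.
\end{definition}

\section{Query graphs and $\CDAG$}\label{sec:dag}

We first recall the problem defined in~\cite[Section 3]{GR22}.

\begin{definition}[$\CDAG$]
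An instance is a directed acyclic graph $G=(V,E)$ with $n$ nodes and a unique
sink, the \emph{result node}. Each node $v$ carries a $\poly(n)$-size description
of a $C$-verifier $Q_v$, whose input has one bit for each parent of $v$. (For
the exponential classes the description is succinct.)

A \emph{query} is a pair $(v,z)$ with $z$ an input to $Q_v$. It is YES if $Q_v$
has value at least $2/3$ on $z$, NO if the value is at most $1/3$, and invalid
otherwise. Under a string $x\in\bin^V$, node $v$ \emph{asks} the query
$q_v(x):=(v,x|_{\mathrm{parents}(v)})$. The string $x$ is \emph{correct} if
$x_v=1$ whenever $q_v(x)$ is YES and $x_v=0$ whenever $q_v(x)$ is NO.

It is promised that all correct strings have the same bit at the result node.
This bit is the \emph{answer} of $G$, and to \emph{decide} $G$ is to compute it.
The problem $\CDAG_s$ is the restriction to separator number $O(s(n))$.
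\end{definition}

The next definition depends only on the graph, and not on the verifiers.

\begin{definition}[Runs and phases]
Let $A$ be any set of queries, let $U\subseteq V$, and let
$y\in\bin^{V\setminus U}$ be a string of \emph{frozen} bits. The \emph{run of $U$
on $A$} is the string $x\in\bin^V$ that agrees with $y$ outside $U$ and satisfies
\begin{equation}\label{eq:run}
  x_v=1\iff q_v(x)\in A\qquad\text{for all }v\in U.
\end{equation}
It is unique, and is found by evaluating $U$ in topological order. We write
$x(A)$ for the run of $V$ on $A$.

The \emph{phases} of a sequence are its maximal blocks of consecutive equal
terms. Let $\varphi(U)$ be the maximum, over all $y$ and all chains
$A_0\subseteq A_1\subseteq\dots\subseteq A_m$, of the number of phases in the
sequence of runs of $U$ on $A_0,\dots,A_m$. In particular,
$\varphi(\emptyset)=1$.
\end{definition}

\section{Query Graphs with Bounded Separator Number}

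We prove the following form of~\cite[Theorem 4.1]{GR22}.

\begin{theorem}\label{thm:tree}
Let $C\in\QV$. Given a $\CDAG$ instance $G$ and integers $s,D\ge1$ such that $G$
has an $(s,D)$-separator tree, one can decide $G$ in time $2^{O(sD+\log n)}$ with
$O(sD+\log n)$ queries to $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After multiplying $s(n)$ by a constant, $G$ has separator number at most
$s=s(n)$. Removing a balanced separator from at most $2^i$ nodes, where $i\ge1$,
leaves components of at most $2^{i-1}$ nodes. A single node can be removed
outright. So $G$ has an $(s,\lceil\log n\rceil+1)$-separator tree, and
Theorem~\ref{thm:tree} applies.
\end{proof}

\paragraph{Organization of the section.}
Section~\ref{sec:mind} bounds $\varphi(V)$. Section~\ref{sec:solve} turns any
such bound into an algorithm, which proves Theorem~\ref{thm:tree}.
Section~\ref{sec:depth} notes that the same algorithm handles bounded depth.

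\subsection{Counting phases: The Mind-Change Lemma}\label{sec:mind}

\begin{lemma}\label{lem:mind}
Let $U\subseteq V$ be nonempty.
\begin{enumerate}
\item[(a)] If $U_1,\dots,U_k$ are the components of $G[U]$, then
  $\varphi(U)\le\sum_j\varphi(U_j)$.
\item[(b)] If $r\in U$, then $\varphi(U)\le4\,\varphi(U\setminus\{r\})$.
\item[(c)] If $G[U]$ has an $(s,D)$-separator tree, then
  $\varphi(U)\le|U|\cdot4^{sD}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), fix the frozen bits and a chain $(A_i)$, and let $x_i$ be the
run of $U$ on $A_i$.

(a) No node of $U_j$ has a parent in $U\setminus U_j$. So freezing
$U\setminus U_j$ to zero does not affect the bits on $U_j$, and the sequence
$(x_i|_{U_j})_i$ has at most $\varphi(U_j)$ phases. Each phase of $(x_i)$ begins
when a phase of one of these restrictions begins.

(b) Let $x_i^0$ and $x_i^1$ be the runs of $U\setminus\{r\}$ on $A_i$, with $r$
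additionally frozen to $0$ and to $1$. The sequence of pairs $(x_i^0,x_i^1)$ has
at most $2\varphi(U\setminus\{r\})$ phases. Consider one of them. The runs $x_i$
and $x_i^0$ agree on the nodes before $r$ in topological order, so
$q_r(x_i)=q_r(x_i^0)$, and this query is the same throughout the phase. Since
$A_i$ only grows, the bit $b_i$ of $x_i$ at $r$ changes at most once in the
phase. By uniqueness of runs, $x_i=x_i^{b_i}$. So $x_i$ also changes at most
once, and each phase of the pairs meets at most two phases of $(x_i)$.

(c) Use induction on $D$, and let $S$ be the root. By (b),
$\varphi(U)\le4^s\varphi(U\setminus S)$. If $U\setminus S$ is empty, we are done.
Otherwise (a) and the induction hypothesis give
$\varphi(U\setminus S)\le|U|\cdot4^{s(D-1)}$.
\end{proof}

\subsection{Solving $\CDAG$ via oracle queries}\label{sec:solve}

\begin{lemma}\label{lem:solve}
Let $C\in\QV$. Given a $\CDAG$ instance $G$ and a power of two
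$L\ge\varphi(V)$, one can decide $G$ in time $\poly(n,L)$ with $O(\log L)$
queries to $C$.
\end{lemma}

We prove this in four steps. Note that $L\ge2$, because
$x(\emptyset)$ differs from the run on the set of all queries. Set
\[
  \eps:=\frac1{4L},\qquad \gamma:=1-2\eps,\qquad \delta:=\frac{\eps}{2L}.
\]

\subsubsection{Step 1: Histories and their scores}

A \emph{history} is a sequence $h=(q_1,\dots,q_k)$ of $k\ge0$ queries such that,
with $A_i:=\{q_1,\dots,q_i\}$,
\[
  x(A_i)\ne x(A_{i-1})\qquad\text{for }i=1,\dots,k.
\]
Its \emph{output} is the bit of $x(A_k)$ at the result node. The runs on
$A_0,\dots,A_k$ form $k+1$ phases, so \emph{every history has length $k<L$}.
Recognizing a history and finding its output takes time $\poly(n,L)$ and needs
no oracle.

Deciding a query, given together with the description of its verifier, is a
single promise problem in $C$. Fix a verifier $W$ for it by Fact~\ref{fact:amp},
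and pad all queries of $G$ to a common length of at least $\log(1/\eps)$. Then
the value $p(q)$ of $W$ on $q$ is at least $1-\eps$ if $q$ is YES, and at most
$\eps$ if $q$ is NO. Define the \emph{score} of $h$ by
\begin{equation}\label{eq:score}
  t(h):=\frac1L\Bigl(\sum_{i=1}^kp(q_i)+(L-k)\gamma\Bigr)
       =\gamma+\frac1L\sum_{i=1}^k\bigl(p(q_i)-\gamma\bigr).
\end{equation}
For $b\in\bin$, let $T_b\in[0,1]$ be the highest score of a history with output
$b$, or $0$ if there is no such history.

\subsubsection{Step 2: The answer has the higher score}

\begin{lemma}\label{lem:gap}
If $a$ is the answer of $G$, then $T_a\ge T_{1-a}+2\delta$.
\end{lemma}

\begin{proof}
Let $h=(q_1,\dots,q_k)$ be a history with output $1-a$. We find a history that
scores at least $\eps/L=2\delta$ more.

Suppose first that $h$ contains a NO query. Its term $p(q_i)-\gamma$
in~\eqref{eq:score} is at most $3\eps-1$, and every other term is at most
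$2\eps$. The terms therefore sum to at most
$2\eps k+\eps-1<2\eps L-1=-1/2$. So the empty history, which scores $\gamma$,
will do.

Suppose instead that $h$ contains no NO query. The run $x=x(A_k)$ has the wrong
bit at the result node, so it is not correct. By~\eqref{eq:run}, it answers all
NO queries with $0$. Hence some node $v$ has $x_v=0$ although $q:=q_v(x)$ is YES.
Then $x$ violates~\eqref{eq:run} for the set $A_k\cup\{q\}$, so adding $q$
changes the run. Thus $(q_1,\dots,q_k,q)$ is a history, and it scores
$(p(q)-\gamma)/L\ge\eps/L$ more than $h$.

It follows that a history of highest score has output $a$, and that it beats
every history with output $1-a$ by at least $2\delta$. If there is none of the
latter, then $T_{1-a}=0$ and $T_a\ge\gamma\ge2\delta$.
\end{proof}

\subsubsection{Step 3: Verifying a score}

\begin{lemma}\label{lem:verify}
The following promise problem is in $C$. The input is $(G,1^L,b,j)$, with $G$ and
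$L$ as in Lemma~\ref{lem:solve}, $b\in\bin$, and an integer $1\le j\le1/\delta$.
It is YES if $T_b\ge j\delta$, and NO if $T_b\le(j-1)\delta$.
\end{lemma}

\begin{proof}
For $\NP$ and $\NEXP$ we have $p(q)\in\bin$. The verifier receives a history with
output $b$ and a proof for each of its queries. It evaluates~\eqref{eq:score}
with the verdicts of $W$ in place of the $p(q_i)$, and accepts if the result is
at least $j\delta$.

For the other classes, the proof consists of a register for a history and $L$
proof registers for $W$. (For $\QMA(2)$, the first prover sends the history and
the first half of each proof register, and the second prover sends the second
halves.) The verifier acts as follows.
\begin{enumerate}
\item Measure the history register. Reject unless it holds a history
  $h=(q_1,\dots,q_k)$ with output $b$.
\item Pick $i\in\{1,\dots,L\}$ uniformly at random.
\item If $i\le k$, run $W$ on $q_i$ and the $i$th proof register, and return its
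  verdict. If $i>k$, accept with probability $\gamma$.
\end{enumerate}
Conditioned on $h$, the state of the $i$th register is a mixture of allowed
proofs for $W$. This includes the case of $\QMA(2)$, since the measurement acts
on the first prover's message alone. So $W$ accepts with probability at most
$p(q_i)$, and the verifier with probability at most $t(h)$. Sending $h$ with an
independent optimal proof for each $q_i$ attains $t(h)$. Hence the value of the
verifier is exactly $T_b$.

Now run this verifier with probability $1/2$, and otherwise accept with
probability $1-j\delta$. The value becomes at least $1/2$ in the YES case and at
most $1/2-\delta/2$ in the NO case. All coin biases are dyadic, and
$\delta=1/(8L^2)$ is inverse polynomial in the input length. So
Fact~\ref{fact:amp} puts the problem in $C$.
\end{proof}

\subsubsection{Step 4: Completing the Proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
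For each $b\in\bin$, run binary search on $j$ with the oracle of
Lemma~\ref{lem:verify}. Whether or not the query is valid, the reply $1$ implies
$T_b>(j-1)\delta$, and the reply $0$ implies $T_b<j\delta$. So we can maintain
integers $\ell<u$ with $(\ell-1)\delta<T_b<u\delta$, starting from $\ell=0$ and
$u=1/\delta+1$. After $O(\log L)$ queries we reach $u=\ell+1$, and the estimate
$\ell\delta$ differs from $T_b$ by less than $\delta$. Output the $b$ with the
larger estimate. By Lemma~\ref{lem:gap}, it is the answer of $G$. Each query is
written down in time $\poly(n,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Lemma~\ref{lem:mind}(c), we may apply Lemma~\ref{lem:solve} with
$L=2^{2sD+\lceil\log n\rceil}$.
\end{proof}

\subsection{Query Graphs of Bounded Depth}\label{sec:depth}

Lemma~\ref{lem:solve} uses nothing about $G$ except a bound on $\varphi(V)$.
Suppose that every directed path in $G$ has at most $d$ edges, where $d\ge1$.
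Split $V$ into $d+1$ levels so that every edge leads to a later level. While the
bits on the earlier levels stay constant, each node on the next level asks a
fixed query and so flips at most once. Each level thus multiplies the number of
phases by at most $n+1$, and $\varphi(V)\le(n+1)^{d+1}$. For $C\in\QV$, this gives
time $2^{O(d\log n)}$ and $O(d\log n)$ queries, which is the general bound
in~\cite[Theorem 1.5]{GR22}.

\begin{thebibliography}{HHW98}

\bibitem[Amb14]{Amb14}
A.~Ambainis. On physical problems that are slightly more difficult than QMA.
In \emph{Proc.\ CCC}, 2014.

\bibitem[Bei91]{Bei91}
R.~Beigel. Bounded queries to SAT and the Boolean hierarchy.
\emph{Theoretical Computer Science} 84(2):199--223, 1991.

\bibitem[BH91]{BH91}
S.~R. Buss and L.~Hay. On truth-table reducibility to SAT.
\emph{Information and Computation} 91(1):86--102, 1991.

\bibitem[Got95]{Got95}
G.~Gottlob. NP trees and Carnap's modal logic.
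\emph{Journal of the ACM} 42(2):421--457, 1995.

\bibitem[GPY20]{GPY20}
S.~Gharibian, S.~Piddock, and J.~Yirka. Oracle complexity classes and local
measurements on physical Hamiltonians. In \emph{Proc.\ STACS}, 2020.
arXiv:1909.05981.

\bibitem[GR22]{GR22}
S.~Gharibian and D.~Rudolph. On polynomially many queries to NP or QMA oracles.
In \emph{Proc.\ ITCS}, 2022. Numbering follows arXiv:2111.02296.

\bibitem[Gru12]{Gru12}
H.~Gruber. On balanced separators, treewidth, and cycle rank.
\emph{Journal of Combinatorics} 3(4):669--681, 2012.

\bibitem[Hem89]{Hem89}
L.~A. Hemachandra. The strong exponential hierarchy collapses.
\emph{Journal of Computer and System Sciences} 39(3):299--322, 1989.

\bibitem[HHW98]{HHW98}
L.~A. Hemaspaandra, H.~Hempel, and G.~Wechsung. Query order.
\emph{SIAM Journal on Computing} 28(2):637--651, 1998. arXiv:cs/9909020.

\bibitem[HM13]{HM13}
A.~W. Harrow and A.~Montanaro. Testing product states, quantum Merlin-Arthur
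games and tensor optimization. \emph{Journal of the ACM} 60(1), 2013.
arXiv:1001.0017.

\bibitem[Kre88]{Kre88}
M.~W. Krentel. The complexity of optimization problems.
\emph{Journal of Computer and System Sciences} 36(3):490--509, 1988.

\bibitem[KSV02]{KSV02}
A.~Kitaev, A.~Shen, and M.~Vyalyi. \emph{Classical and Quantum Computation}.
American Mathematical Society, 2002.

\bibitem[NO06]{NO06}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Tree-depth, subgraph coloring and
homomorphism bounds. \emph{European Journal of Combinatorics} 27(6):1022--1041,
2006.

\bibitem[Sch03]{Sch03}
Ph.~Schnoebelen. Oracle circuits for branching-time model checking.
In \emph{Proc.\ ICALP}, 2003.

\end{thebibliography}

\end{document}
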